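\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\title[Hydrodynamic limit for the porous medium model]{A short proof of the hydrodynamic limit\\ for the porous medium model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gon\c calves, Landim and Toninelli derived the porous medium equation from a kinetically constrained lattice gas. They treated smooth profiles bounded away from zero and one and, after adding slow unconstrained exchanges, arbitrary profiles. We give short proofs of both theorems, in every dimension and under the original hypotheses. The proofs consist of second moment computations and one elementary lemma, which says that the sites of a fixed window may be permuted at negligible cost. They use no large deviations, equivalence of ensembles, two-blocks estimate, tightness or uniqueness theorem for weak solutions. The only mobile cluster needed is a pair of adjacent particles on a line.
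\end{abstract}

\maketitle

\section{Introduction}

This note gives a short derivation of the \textbf{porous medium equation}
\begin{equation}\label{pme}
\begin{cases}
\partial_t\rho(t,u)=\Delta\rho^2(t,u),\\
\rho(0,\cdot)=\rho_0(\cdot),
\end{cases}
\end{equation}
on the torus $\T^d$ from the lattice gas of Gon\c calves, Landim and Toninelli \cite{GLT}. The diffusion coefficient $2\rho$ vanishes with the density. In the lattice gas this effect comes from a kinetic constraint: two neighboring sites exchange their contents only if a particle stands next to them on the same line. Isolated particles cannot move, so configurations with the same number of particles need not communicate.

Two hydrodynamic limits are proved in \cite{GLT}. The first concerns the constrained dynamics and smooth profiles bounded away from $0$ and $1$. It is obtained by the relative entropy method of Yau \cite{Y} in the form of \cite[Chapter 6]{KL}, which rests on a one-block estimate, the equivalence of ensembles and a large deviations bound. The one-block estimate is adapted to the constraint by means of mobile clusters of $2^d$ particles. The second limit concerns arbitrary profiles and a dynamics perturbed by slow unconstrained exchanges. It is obtained by the entropy method of \cite{GPV}, which also requires tightness, uniqueness of weak solutions, and a two-blocks estimate in which a mobile cluster carries a particle over a macroscopic distance. Later works on related models follow the first scheme \cite{S} or the second \cite{BDGN,GNS,N}. The constrained dynamics with vanishing profiles is considered in \cite{BCSS}, whose authors report a gap in their argument. We do not address that problem, nor the results of \cite{GLT} on fluctuations and the spectral gap.

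Both of our proofs start from the same fact, the Exchange Lemma: on average over space and time, local patterns that communicate have almost the same probability.

For the first theorem we bound the growth of the relative entropy by expectations of products of centered occupation variables. The constant and linear terms are read off by orthogonality. Every other product lives on a single lattice line, so two adjacent particles on that line suffice to replace two of its factors by block averages. It remains to bound the squares of these averages and the probability that no such pair is available. One martingale inequality does both, and it also turns the entropy bound into the law of large numbers. This inequality replaces all exponential estimates.

For the second theorem we compare a block average of the configuration directly with the weak solution, in the $H_{-1}$ norm. Since $\rho\mapsto\rho^2$ is increasing on $[0,1]$, the main term has the right sign however small the density is. The error is estimated by expanding a square. No mobile cluster appears, and uniqueness of the weak solution comes out of the proof.

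Most of the ingredients have a history. The entropy production bound behind the Exchange Lemma is that of \cite{GPV}. Mobile clusters were used in \cite{BT,GLT}, and the idea of controlling blocked regions by the relative entropy comes from \cite{GLT}. A qualitative counterpart of the Exchange Lemma is the description of the stationary measures in dimension one by Blondel \cite{B}. The expansion in centered variables and the passage to a product of two block averages follow Jara and Menezes \cite{JM}, who work with non-degenerate rates and exponential concentration bounds. Combining the chain rule for entropy with Pinsker's inequality is an idea of Marton \cite{M}. The $H_{-1}$ method is due to Chang and Yau \cite{CY}, and it is known to need no two-blocks estimate; see \cite{FS,GQ,J}. Our contribution is the reduction of the constrained problem to Lemma \ref{mart} on single lines, and the observation that the $H_{-1}$ method removes the constraint from the proof of the second theorem.

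The note is organized as follows. Section \ref{results} defines the model and states the two theorems and the Exchange Lemma. The first theorem is proved in Section \ref{relative} and the second in Section \ref{hminus}; these two sections are independent of each other. The Exchange Lemma is proved in Section \ref{exchange}.

\section{Statement of results}\label{results}

Let $\T_N^d=(\mathbb Z/N\mathbb Z)^d$, with $N$ large, and let $\chi_d^N=\{0,1\}^{\T_N^d}$. For a bond $b=\{x,x+e_j\}$, let $\eta^b$ be the configuration $\eta$ with the values at the two ends of $b$ exchanged. Set
\[
c_b(\eta)=\eta(x-e_j)+\eta(x+2e_j),\qquad
\cL f(\eta)=\sum_b\big(c_b(\eta)+\eps_N\big)\big(f(\eta^b)-f(\eta)\big).
\]
We consider two cases. In the \textbf{constrained} dynamics, $\eps_N=0$. In the \textbf{perturbed} dynamics,
\[
0<\eps_N\le1,\qquad \eps_N\to0,\qquad N^2\eps_N\to\infty .
\]
The perturbation of \cite{GLT} is $\eps_N=N^{\theta-2}/(2d)$ with $0<\theta<2$.

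Let $\eta_t$ be the Markov process with generator $N^2\cL$ and initial law $\mu^N$, and let $\mu_t$ be its law at time $t$. Since $c_b(\eta^b)=c_b(\eta)$, the matrix $\cL$ is symmetric, and $\partial_t\mu_t=N^2\cL\mu_t$. For $t>0$ the support of $\mu_t$ is a fixed union of communicating classes. Sums involving $\log\mu_t$ are restricted to it.

The model is a \textbf{gradient system}. Indeed, with
\[
h_j(x)=\eta(x)\eta(x+e_j)+\eta(x)\eta(x-e_j)-\eta(x-e_j)\eta(x+e_j),
\]
we have $c_b(\eta)\{\eta(x)-\eta(x+e_j)\}=h_j(x)-h_j(x+e_j)$. Hence
\begin{equation}\label{grad}
N^2\cL\eta(x)=\sum_{j=1}^d\Delta_j^N(h_j+\eps_N\eta)(x),
\end{equation}
where $\Delta_j^Nf(x)=N^2\{f(x+e_j)-2f(x)+f(x-e_j)\}$.

For a continuous $G:\T^d\to\mathbb R$, the \textbf{empirical measure} is given by
\[
\pi_t^N(G)=\frac1{N^d}\sum_{x\in\T_N^d}G(x/N)\,\eta_t(x).
\]

\begin{definition}
The sequence $(\mu^N)$ is \textbf{associated} to a measurable profile $\rho_0:\T^d\to[0,1]$ if $\pi_0^N(G)\to\int G\rho_0\,du$ in probability for every continuous $G$.
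\end{definition}

Suppose first that, for some $\epsilon,\delta_0>0$,
\begin{equation}\label{smooth}
\rho_0\in C^{2+\epsilon}(\T^d),\qquad \delta_0\le\rho_0\le1-\delta_0 .
\end{equation}
Then \eqref{pme} has a solution $\rho\in C^{1,2}([0,\infty)\times\T^d)$ with $\delta_0\le\rho\le1-\delta_0$; see \cite[Theorem A2.4.1]{KL} and \cite[Chapter 3]{V}. Let $\nu_t$ be the product measure on $\chi_d^N$ with $\nu_t\{\eta(x)=1\}=\rho(t,x/N)$. The \textbf{relative entropy} is $H(\mu/\nu)=\sum_\eta\mu(\eta)\log(\mu(\eta)/\nu(\eta))$.

\begin{theorem}[{\cite[Theorem 2.1]{GLT}}]\label{main1}
Consider the constrained dynamics. Assume \eqref{smooth} and $H(\mu^N/\nu_0)=o(N^d)$. Then, for every $t\ge0$ and every continuous $G$,
\begin{equation}\label{hydro}
\pi_t^N(G)\longrightarrow\int_{\T^d}G(u)\rho(t,u)\,du\quad\text{in probability as }N\to\infty.
\end{equation}
\end{theorem}

For general profiles the equation is understood weakly. We write $\rho_t=\rho(t,\cdot)$.

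\begin{definition}
A measurable $\rho:[0,\infty)\times\T^d\to[0,1]$ is a \textbf{weak solution} of \eqref{pme} if, for every $t\ge0$ and every smooth $G$,
\begin{equation}\label{weak}
\int_{\T^d}\rho_tG\,du=\int_{\T^d}\rho_0G\,du+\int_0^t\!\!\int_{\T^d}\rho_s^2\,\Delta G\,du\,ds .
\end{equation}
\end{definition}

The formulation in \cite{GLT} allows time-dependent test functions, and implies this one. A solution in both senses exists for every measurable $\rho_0:\T^d\to[0,1]$: approximate $\rho_0$ in $L^1$ by profiles satisfying \eqref{smooth}, and use that the $L^1$ distance between two classical solutions does not increase \cite[Chapter 3]{V}. The existence of the solutions named in the two theorems is all that we take from the theory of \eqref{pme}.

\begin{theorem}[{\cite[Theorem 2.2]{GLT}}]\label{main2}
Consider the perturbed dynamics, and let $(\mu^N)$ be associated to a measurable $\rho_0:\T^d\to[0,1]$. Then the weak solution $\rho$ of \eqref{pme} is unique, and \eqref{hydro} holds for every $t\ge0$ and every continuous $G$.
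\end{theorem}

We now state the lemma common to both proofs. Fix a finite window $W\subset\mathbb Z^d$, independent of $N$. It is a segment parallel to a coordinate axis in the constrained case, and a cube in the perturbed case. A \emph{pattern} is an element of $\{0,1\}^W$. Write $\xi\sim\xi'$ if the patterns $\xi,\xi'$ have the same number of particles and, in the constrained case, each of them contains two adjacent particles. Let $p_{t,x}$ be the law of the pattern $(\eta_t(x+y))_{y\in W}$, and put
\[
\gamma_t(x)=\sum_{\xi\sim\xi'}\big|p_{t,x}(\xi)-p_{t,x}(\xi')\big| .
\]

\begin{lemma}[Exchange Lemma]\label{exch}
For any initial laws $\mu^N$ and any $T>0$,
\[
\lim_{N\to\infty}\int_0^T\frac1{N^d}\sum_{x\in\T_N^d}\gamma_t(x)\,dt=0 .
\]
\end{lemma}

The proof is postponed to Section \ref{exchange}. The lemma is applied as follows. Let $\sigma$ permute the coordinates of patterns, let $|F|\le1$, and suppose that $\sigma\xi\sim\xi$ whenever $F(\sigma\xi)\ne0$. Then
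\begin{equation}\label{swap}
\big|E_{p_{t,x}}[F\circ\sigma]-E_{p_{t,x}}[F]\big|
=\Big|\sum_\xi F(\sigma\xi)\big\{p_{t,x}(\xi)-p_{t,x}(\sigma\xi)\big\}\Big|\le\gamma_t(x).
\end{equation}

From now on $T>0$ is fixed and $\ell\ge1$ denotes a block size. Constants $C$ do not depend on $N$, $\ell$ or $t\in[0,T]$. The symbol $o(1)$ refers to $N\to\infty$ with $\ell$ fixed.

\section{The Relative Entropy Method}\label{relative}

In this section $\eps_N=0$ and the hypotheses of Theorem \ref{main1} are in force. When the time $t$ is understood, we write $\rho(x)=\rho(t,x/N)$ and $\bar\eta(x)=\eta(x)-\rho(x)$. Set $H_N(t)=H(\mu_t/\nu_t)$. The main step is the following.

\begin{theorem}\label{ent}
$H_N(T)=o(N^d)$.
\end{theorem}

We use two lemmas, which are proved at the end of the section. Fix any total order on $\T_N^d$. Let $\mathcal F_y$ be the $\sigma$-algebra generated by the occupation variables at the sites strictly before $y$, and let $\zeta(y)=E_{\mu_t}[\bar\eta(y)\mid\mathcal F_y]$.

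\begin{lemma}[Martingale estimate]\label{mart}
We have $\sum_yE_{\mu_t}[\zeta(y)^2]\le H_N(t)/2$. Moreover, if $I\subset\T_N^d$ and each $w_y$ is $\mathcal F_y$-measurable with $|w_y|\le1$, then
\[
E_{\mu_t}\Big[\Big(\sum_{y\in I}w_y\,\bar\eta(y)\Big)^2\Big]\le2|I|\Big(1+\sum_{y\in I}E_{\mu_t}[\zeta(y)^2]\Big).
\]
\end{lemma}

For $A\subset\{-1,0,1,2\}$, let $M_{x,j,A}=\prod_{a\in A}\bar\eta(x+ae_j)$.

\begin{lemma}[Monomial estimate]\label{mono}
If $|A|\ge2$, then for every $j$ and $\ell$, uniformly in $t\le T$,
\[
\int_0^t\frac1{N^d}\sum_x\big|E_{\mu_s}[M_{x,j,A}]\big|\,ds\le\frac C{N^d}\int_0^tH_N(s)\,ds+\frac C\ell+o(1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ent}]
We begin with Yau's inequality. Let $f=\mu_t/\nu_t$. From $\log z\le z-1$ we get $\cL\log f\le(\cL f)/f$. Since $\cL$ is symmetric, for $t>0$,
\begin{equation}\label{yau}
H_N'(t)=\sum_\eta\big\{N^2\mu_t\,\cL\log f-f\,\partial_t\nu_t\big\}
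\le\sum_\eta\big\{N^2\nu_t\,\cL f-f\,\partial_t\nu_t\big\}=E_{\mu_t}[\Psi],
\end{equation}
where $\Psi=(N^2\cL\nu_t-\partial_t\nu_t)/\nu_t$.

Let $\lambda=\log\{\rho/(1-\rho)\}$, which is of class $C^{1,2}$. Then $\partial_t\nu_t/\nu_t=\sum_x\partial_t\lambda(x)\bar\eta(x)$. For $b=\{x,x+e_j\}$ we have $\nu_t(\eta^b)/\nu_t(\eta)=e^{s_b}$, where
\[
s_b=\{\lambda(x+e_j)-\lambda(x)\}\{\eta(x)-\eta(x+e_j)\},\qquad |s_b|\le C/N .
\]
Since $\sum_bc_bs_b=\cL\sum_x\lambda(x)\eta(x)$, identity \eqref{grad} and summation by parts give
\[
\Psi=\sum_{x,j}\Big\{(\Delta_j^N\lambda)(x)\,h_j(x)+N^2c_b\,(e^{s_b}-1-s_b)-\frac1d\,\partial_t\lambda(x)\,\bar\eta(x)\Big\}.
\]
Each summand is bounded by $C$ and depends only on the four sites $x+ae_j$, $-1\le a\le2$. It is therefore a linear combination of the $M_{x,j,A}$ with bounded coefficients. Collecting the terms of degree zero and one, we obtain
\begin{equation}\label{expand}
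\Psi=k_*+\sum_xk_x\,\bar\eta(x)+\sum_{x,j}\sum_{|A|\ge2}k_{x,j,A}\,M_{x,j,A},\qquad|k_{x,j,A}|\le C .
\end{equation}

Under $\nu_t$ the variables $\bar\eta(x)$ are independent and centered. Hence
\[
k_*=E_{\nu_t}[\Psi]=\sum_\eta\big(N^2\cL\nu_t-\partial_t\nu_t\big)=0,
\]
and, by the symmetry of $\cL$ and \eqref{grad},
\[
k_x\,\rho(x)(1-\rho(x))=E_{\nu_t}[\Psi\,\eta(x)]=\sum_j\Delta_j^NE_{\nu_t}[h_j](x)-\partial_t\rho(t,x/N).
\]
Now $E_{\nu_t}[h_j(x)]$ is the value at $u=x/N$ of
\[
\rho_t(u)\rho_t(u+e_j/N)+\rho_t(u)\rho_t(u-e_j/N)-\rho_t(u-e_j/N)\rho_t(u+e_j/N).
\]
This function converges to $\rho_t^2$ in $C^2(\T^d)$, uniformly in $t\le T$. As $\partial_t\rho=\Delta\rho^2$ and $\rho(1-\rho)\ge\delta_0^2$, it follows that $k_x=o(1)$ uniformly in $x$ and $t\le T$.

Integrate \eqref{yau}, insert \eqref{expand} and apply Lemma \ref{mono}. Since $H_N(0)=o(N^d)$, we find, uniformly in $t\le T$,
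\[
\frac{H_N(t)}{N^d}\le C\int_0^t\frac{H_N(s)}{N^d}\,ds+\frac C\ell+o(1).
\]
Gronwall's inequality gives $\limsup_NH_N(T)/N^d\le C/\ell$, and $\ell$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume $|G|\le1$. Lemma \ref{mart} with $I=\T_N^d$ and $w_y=G(y/N)$ gives
\[
\E\Big[\Big(\pi_t^N(G)-\frac1{N^d}\sum_xG(x/N)\rho(t,x/N)\Big)^2\Big]\le\frac{2+H_N(t)}{N^d}.
\]
The right side vanishes by Theorem \ref{ent}, and the Riemann sum converges to $\int G\rho_t\,du$.
\end{proof}

\subsection{Martingale estimate}

\begin{proof}[Proof of Lemma \ref{mart}]
Under $\mu_t$, the conditional law of $\eta(y)$ given $\mathcal F_y$ is Bernoulli with parameter $\rho(y)+\zeta(y)$. Since $\nu_t$ is a product measure, the chain rule for relative entropy and Pinsker's inequality $H(\mathrm{Ber}(p)/\mathrm{Ber}(q))\ge2(p-q)^2$ give
\[
H_N(t)=\sum_yE_{\mu_t}\Big[H\big(\mathrm{Ber}(\rho(y)+\zeta(y))\,/\,\mathrm{Ber}(\rho(y))\big)\Big]\ge2\sum_yE_{\mu_t}[\zeta(y)^2].
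\]
For the second claim, write $w_y\bar\eta(y)=w_y\{\bar\eta(y)-\zeta(y)\}+w_y\zeta(y)$. The first terms are martingale differences bounded by $1$, so their sum over $I$ has second moment at most $|I|$. By the Cauchy--Schwarz inequality, the sum of the second terms has second moment at most $|I|\sum_{y\in I}E_{\mu_t}[\zeta(y)^2]$.
\end{proof}

\subsection{Monomial estimate}

\begin{proof}[Proof of Lemma \ref{mono}]
Fix a time $s$ and a site $x$. Write $E$ for $E_{\mu_s}$, and denote the site $x+ie_j$ by $i$. Take the window $W=\{-1,\dots,4\ell+2\}$ on this line. It consists of the four sites $-1,0,1,2$, followed by segments $I$, $J$, $K$ of lengths $\ell$, $\ell$, $2\ell$. Split $K$ into $\ell$ disjoint pairs of adjacent sites, and let $\cQ$ be the event that at least one of these pairs is fully occupied. Put
\[
U(x)=1+\sum_{y\in W}E[\zeta(y)^2].
\]

We first bound the probability of $\cQ^c$. Label each pair $\{y,z\}$ so that $y$ comes before $z$ in the total order. Then
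\[
\eta(y)\eta(z)-\rho(y)\rho(z)=\eta(y)\,\bar\eta(z)+\rho(z)\,\bar\eta(y),
\]
so the sum of these quantities over the $\ell$ pairs has the form treated in Lemma \ref{mart}. On $\cQ^c$ this sum is at most $-\ell\delta_0^2$. By Chebyshev's inequality,
\begin{equation}\label{frozen}
\mu_s(\cQ^c)\le\frac{4U(x)}{\delta_0^4\,\ell}.
\end{equation}

Next choose distinct $a,a'\in A$, and write $M_{x,j,A}=\bar\eta(a)\bar\eta(a')M'$, where $|M'|\le1$. For $y\in I$ and $z\in J$, let $\sigma$ exchange $a$ with $y$ and $a'$ with $z$. This does not affect $M'$ or $\cQ$, and $\sigma\xi\sim\xi$ on $\cQ$. Apply \eqref{swap} to $F=1_{\cQ}M_{x,j,A}$. Since $\rho$ varies by at most $C\ell/N$ on the window,
\[
\big|E[1_{\cQ}M_{x,j,A}]-E[1_{\cQ}M'\,\bar\eta(y)\bar\eta(z)]\big|\le\gamma_s(x)+C\ell/N .
\]
Average over $y\in I$ and $z\in J$. If $\bar\eta^I$ and $\bar\eta^J$ denote the averages of $\bar\eta$ over $I$ and $J$, we obtain
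\[
\big|E[M_{x,j,A}]\big|\le\mu_s(\cQ^c)+E\big|\bar\eta^I\bar\eta^J\big|+\gamma_s(x)+C\ell/N .
\]
By Lemma \ref{mart}, both $\bar\eta^I$ and $\bar\eta^J$ have second moment at most $2U(x)/\ell$. Together with \eqref{frozen}, this bounds the first two terms on the right by $CU(x)/\ell$.

Finally, each site lies in $4\ell+4\le8\ell$ translates of the window. Hence $\sum_xU(x)\le N^d+4\ell H_N(s)$, by the first claim of Lemma \ref{mart}. Sum over $x$, integrate in $s$ and apply Lemma \ref{exch}.
\end{proof}

\section{The $H_{-1}$ Method}\label{hminus}

In this section we prove Theorem \ref{main2}. The dynamics is the perturbed one, and $\rho$ is any weak solution of \eqref{pme}.

For functions on $\T_N^d$, let $\langle f,g\rangle=N^{-d}\sum_xf(x)g(x)$ and $\|f\|^2=\langle f,f\rangle$. Put
\[
\Delta^N=\sum_j\Delta_j^N,\qquad R=(1-\Delta^N)^{-1},\qquad\|f\|_{-1}^2=\langle f,Rf\rangle,
\]
and $\nabla_j^Nf=N\{f(\cdot+e_j)-f\}$. These operators commute, and $-\Delta_j^N=(\nabla_j^N)^*\nabla_j^N\ge0$. Therefore
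\begin{equation}\label{ops}
\|Rf\|\le\|f\|_{-1},\qquad\|R\Delta_j^Nf\|\le\|f\|,\qquad\|\nabla_j^Nf\|_{-1}\le\|f\| .
\end{equation}

Let $\Lambda=\{1,\dots,\ell\}^d$, and define the block averages
\[
v(x)=\frac1{\ell^d}\sum_{y\in\Lambda}\eta(x+y),\qquad q_j(x)=\frac1{\ell^d}\sum_{y\in\Lambda}h_j(x+y).
\]
They are always evaluated at $\eta=\eta_t$. By \eqref{grad}, $N^2\cL v=\sum_j\Delta_j^N(q_j+\eps_Nv)$. The next two lemmas say that $q_j$ is close to $v^2$, and that $\rho$ can be discretized so as to satisfy an equation of the same form. Their proofs follow that of the theorem.

\begin{lemma}[One-block estimate]\label{one}
For every $j$, $\ \int_0^T\E\|q_j-v^2\|^2\,dt\le C\ell^{-d}+o(1)$.
\end{lemma}

\begin{lemma}[Discretization]\label{disc}
There are deterministic functions $r_t,\psi_{j,t}:\T_N^d\to[0,1]$ such that
\[
r_t=r_0+\int_0^t\sum_j\Delta_j^N\psi_{j,s}\,ds
\]
and, for every $t\ge0$ and every continuous $G$, as $N\to\infty$,
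\[
\|\psi_{j,t}-r_t^2\|\to0,\qquad\langle r_t,G(\cdot/N)\rangle\to\int_{\T^d}\rho_tG\,du .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $w_t=v-r_t$ and $z=v^2-r_t^2$, so that $|w_t|\le1$. For almost every $t$,
\[
(N^2\cL+\partial_t)w_t=\Delta^Nz+\sum_j\Delta_j^N\mathcal E_j,\qquad
\mathcal E_j=(q_j-v^2)+\eps_Nv+(r_t^2-\psi_{j,t}).
\]
As $\|\cdot\|_{-1}^2$ is a quadratic form,
\begin{equation}\label{ito}
\frac d{dt}\E\|w_t\|_{-1}^2=\E\Big[2\langle Rw_t,\Delta^Nz\rangle+2\sum_j\langle w_t,R\Delta_j^N\mathcal E_j\rangle+\Gamma\Big],
\end{equation}
where $\Gamma=N^2\sum_b(c_b+\eps_N)\|v(\eta^b)-v(\eta)\|_{-1}^2$.

We bound the three terms in turn. Since $0\le v+r_t\le2$, we have $w_tz\ge z^2/2$. Using $R\Delta^N=R-1$ and \eqref{ops},
\[
2\langle Rw_t,\Delta^Nz\rangle=-2\langle w_t,z\rangle+2\langle Rw_t,z\rangle
\le-\|z\|^2+2\|w_t\|_{-1}\|z\|\le\|w_t\|_{-1}^2 .
\]
By \eqref{ops}, the second term is at most $2\sum_j\|\mathcal E_j\|$. Lemmas \ref{one} and \ref{disc} and dominated convergence give
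\[
\int_0^T\E\|\mathcal E_j\|\,dt\le C\ell^{-d/2}+o(1).
\]
For the third term, an exchange across $b=\{x,x+e_j\}$ changes $v$ by $0$ or by $\pm N^{-1}\nabla_j^Ng$, where $g=\ell^{-d}1_{x+e_j-\Lambda}$. We have $\|g\|^2=(N\ell)^{-d}$, there are $dN^d$ bonds, and the rates are at most $3$. So \eqref{ops} gives $\Gamma\le3d\,\ell^{-d}$.

Consider now time zero. For continuous $G$ we have $\langle v,G(\cdot/N)\rangle=\pi_t^N(G)+o(1)$. Since $(\mu^N)$ is associated to $\rho_0$, each fixed Fourier coefficient $\hat w_0(k)=\langle w_0,e^{-2\pi ik\cdot/N}\rangle$ tends to zero in probability. For $k\in\mathbb Z^d\cap(-N/2,N/2]^d$, the corresponding eigenvalue of $-\Delta^N$ is $4N^2\sum_j\sin^2(\pi k_j/N)\ge16|k|^2$. Also $\sum_k|\hat w_0(k)|^2\le1$. Thus, for every $n$,
\[
\|w_0\|_{-1}^2\le\sum_{|k|\le n}|\hat w_0(k)|^2+\frac1{16n^2},
\]
and therefore $\E\|w_0\|_{-1}^2\to0$.

Gronwall's inequality applied to \eqref{ito} now yields $\limsup_N\E\|w_T\|_{-1}^2\le C\ell^{-d/2}$. If $G$ is smooth, then $|\langle w_T,G(\cdot/N)\rangle|\le C_G\|w_T\|_{-1}$, because $(1-\Delta^N)G(\cdot/N)$ is bounded. Hence
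\[
\limsup_{N\to\infty}\E\Big|\pi_T^N(G)-\int_{\T^d}\rho_TG\,du\Big|\le C_G\,\ell^{-d/4}.
\]
Let $\ell\to\infty$. This proves \eqref{hydro} for smooth $G$, and uniform approximation extends it to continuous $G$. Since the weak solution $\rho$ and the time $T$ were arbitrary, and limits in probability are unique, the weak solution is unique.
\end{proof}

\subsection{One-block estimate}

\begin{proof}[Proof of Lemma \ref{one}]
Take the window $W=\{0,\dots,\ell+1\}^d$ and fix $x$. The difference $q_j(x)-v(x)^2$ is the average over $y,y'\in\Lambda$ of
\[
D(y,y')=h_j(x+y)-\eta(x+y)\eta(x+y').
\]
Its square is thus the average of $D(y_1,y_2)D(y_3,y_4)$ over $\Lambda^4$. These products are bounded. For all but a fraction $C\ell^{-d}$ of the quadruples, the four points are at mutual distance at least $3$.

Consider such a quadruple. Each factor $D$ consists of four monomials of degree two, two with each sign, and the two factors involve disjoint sets of sites. The product therefore consists of sixteen monomials, eight with each sign, and each monomial involves four distinct sites of $x+W$. Any two of them differ by a permutation of the window. By \eqref{swap}, their expectations differ by at most $\gamma_t(x)$. Consequently
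\[
\E\big[(q_j(x)-v(x)^2)^2\big]\le C\ell^{-d}+8\gamma_t(x),
\]
and Lemma \ref{exch} concludes the proof.
\end{proof}

\subsection{Discretization of the weak solution}

\begin{proof}[Proof of Lemma \ref{disc}]
Let $\varphi$ be a smooth compactly supported probability density on $\mathbb R$, and let $\Phi$ be its convolution with $(1-|s|)_+$. Then $\Phi''(s)=\varphi(s+1)-2\varphi(s)+\varphi(s-1)$. Define
\[
r_t(x)=\int_{\mathbb R^d}\rho_t\Big(\frac{x+y}N\Big)\prod_i\Phi(y_i)\,dy,\qquad
\psi_{j,t}(x)=\int_{\mathbb R^d}\rho_t^2\Big(\frac{x+y}N\Big)\varphi(y_j)\prod_{i\ne j}\Phi(y_i)\,dy .
\]
The equation for $r_t(x)$ is exactly \eqref{weak}, with $G$ the periodization of $N^d\prod_i\Phi(Nu_i-x_i)$.

Both limits are clear when $\rho_t$ is continuous. By Jensen's inequality, the linear maps $\rho_t\mapsto r_t$ and $\rho_t^2\mapsto\psi_{j,t}$ are bounded from $L^2(\T^d)$ to the norm $\|\cdot\|$, uniformly in $N$. The general case follows by approximating $\rho_t$ in $L^2$ by continuous functions with values in $[0,1]$.
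\end{proof}

\section{Exchange Lemma}\label{exchange}

It remains to prove Lemma \ref{exch}. We first show that a single allowed exchange hardly changes probabilities, and then join related patterns by such exchanges.

\subsection{A single exchange}

Every nonzero rate is at least $\kappa_N$, where $\kappa_N=1$ in the constrained case and $\kappa_N=\eps_N$ in the perturbed case. In both cases $N^2\kappa_N\to\infty$. Put
\[
\delta_b(t)=\sum_{\eta:\;c_b(\eta)+\eps_N>0}\big|\mu_t(\eta^b)-\mu_t(\eta)\big| .
\]
The entropy $S(t)=-\sum_\eta\mu_t(\eta)\log\mu_t(\eta)$ takes values in $[0,N^d\log2]$. For $t>0$, by the symmetry of $\cL$,
\[
S'(t)=\frac{N^2}2\sum_b\sum_\eta\big(c_b(\eta)+\eps_N\big)\big\{\mu_t(\eta^b)-\mu_t(\eta)\big\}\log\frac{\mu_t(\eta^b)}{\mu_t(\eta)}
\ge\frac{N^2\kappa_N}4\sum_b\delta_b(t)^2 .
\]
Here we used $(\alpha-\beta)\log(\alpha/\beta)\ge(\alpha-\beta)^2/(\alpha+\beta)$, the Cauchy--Schwarz inequality, and $\sum_\eta\{\mu_t(\eta^b)+\mu_t(\eta)\}=2$. Integrating in time and applying Cauchy--Schwarz once more, we get
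\begin{equation}\label{onebond}
\int_0^T\frac1{N^d}\sum_b\delta_b(t)\,dt\le\Big(\frac{4dT\log2}{N^2\kappa_N}\Big)^{1/2}\longrightarrow0 .
\end{equation}

\subsection{Joining two patterns}

Call the exchange across a bond $b\subset W$ \emph{legal} for a pattern $\xi$ if its rate is positive whatever the configuration outside $W$. The reverse exchange is then legal too. Summing over the configurations outside $x+W$ gives, for a legal exchange,
\begin{equation}\label{marg}
\big|p_{t,x}(\xi^b)-p_{t,x}(\xi)\big|\le\delta_{x+b}(t).
\end{equation}

We claim that if $\xi\sim\xi'$, then $\xi$ and $\xi'$ are joined by a sequence of legal exchanges. In the perturbed case every exchange is legal, and there is nothing to prove. In the constrained case, read patterns as words in the letters $0$ and $1$. The moves
\[
110\leftrightarrow101\leftrightarrow011,\qquad1101\leftrightarrow1110
\]
are legal. By the first two, a block $11$ can slide through the word without altering the order of the other letters. By the third, two consecutive letters can be transposed once the block stands immediately to their left. So the other letters can be permuted at will and the block placed anywhere, which proves the claim.

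There are finitely many pairs $\xi\sim\xi'$, and the sequences joining them do not depend on $N$. By \eqref{marg} and the triangle inequality, $\gamma_t(x)\le C_W\sum_{b\subset W}\delta_{x+b}(t)$ for a constant $C_W$ that depends only on $W$. Lemma \ref{exch} now follows from \eqref{onebond}. \qed

\begin{remark}
The theorems of \cite{GLT} are proved there for the exponent $2$, with a remark that other integer exponents $m$ can be treated. The same is true here. Writing $\eta_i$ for $\eta(x+ie_j)$, take
\[
c_b=\sum_{k=0}^{m-1}\prod_{\substack{-k\le i\le m-k\\ i\ne0,1}}\eta_i,\qquad
h_j(x)=\sum_{k=0}^{m-1}\prod_{i=-k}^{m-1-k}\eta_i-\sum_{k=1}^{m-1}\prod_{\substack{-k\le i\le m-k\\ i\ne0}}\eta_i .
\]
Then \eqref{grad} holds, and $h_j$ consists of $m$ positive and $m-1$ negative monomials of degree $m$. Pairs of adjacent particles become runs of $m$ particles, the sets $A$ lie in $\{1-m,\dots,m\}$, and the windows are enlarged accordingly. For \eqref{frozen}, telescope $\prod\eta-\prod\rho$ along the total order. In Section \ref{hminus}, use $v^m$ and $r_t^m$ in place of $v^2$ and $r_t^2$, together with the bound $w_tz\ge z^2/m$. The limit equation is $\partial_t\rho=\Delta\rho^m$.
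\end{remark}

\end{document}
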